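# Sharp maximum-norm error estimates of every order for the LDG method for singularly perturbed convection–diffusion problems in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the local discontinuous Galerkin (LDG) method with tensor-product polynomials of any degree $k\ge1$ converges in the maximum norm, uniformly in the diffusion parameter, for convection–diffusion problems with exponential layers on the square and the cube. The rate is $(N^{-1}\ln N)^{k+1}$ on Shishkin meshes and $N^{-(k+1)}$ on Bakhvalov-type meshes. The estimates allow variable coefficients, hold on the whole domain including the corner layers, and cannot be improved. The proof replaces the missing discrete maximum principle by $L^1$ bounds for the discrete Green's function.

## 1. Introduction

Consider

$$-\varepsilon\Delta u+a\cdot\nabla u+bu=f\ \text{ in }\Omega=(0,1)^d,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}$$

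where $a,b\in C^2(\bar\Omega)$ are independent of $\varepsilon$ and $0<\alpha\le a_j\le\alpha^*$. The solution has layers along the outflow boundary $\Gamma=\bigcup_j\{x_j=1\}$.

A corner layer of height one has energy norm $O(\varepsilon^{1/2})$, so energy and $L^2$ estimates do not show that it has been computed correctly. This is why the standard goal in the subject is a maximum-norm error bound that is uniform in $\varepsilon$ [14].

### 1.1 Earlier results

- **LDG in weaker norms, $d=2$.** The energy-norm error has order $k+\frac12$ [18, 4]. For $\varepsilon\le N^{-1}$, Cheng, Jiang and Stynes [3] proved supercloseness and an $L^2$ error bound $CM^\star N^{-(k+1)}$. Here $M^\star$ is $(\ln N)^{k+1}$, $(\ln N)^{1/2}$ and $(\ln(1/\varepsilon))^{1/2}$ on Shishkin, Bakhvalov–Shishkin and Bakhvalov-type meshes respectively.
- **Monotone schemes in the maximum norm.** First order is known; see [14, 10]. Richardson extrapolation gives almost second order [12, 15].
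- **Bilinear elements in the maximum norm.** For the streamline-diffusion method there is a global bound of almost first order [14, p. 400], with better rates on subregions [13, 14, 16]. For the Galerkin method, almost order $3/2$ is known at some mesh points in the layer when $\varepsilon$ is small [17].
- **LDG in the maximum norm.** Optimal order is known in one dimension [6]. Nearly optimal order is known for two-dimensional *reaction*–diffusion problems [5].

I know of no method for (1.1) with $d\ge2$ for which a uniform maximum-norm order above two has been proved. This paper proves the optimal order for every $k$.

### 1.2 The method

Take a mesh $0=\xi_0<\dots<\xi_N=1$ with cells $I_n=(\xi_{n-1},\xi_n)$ of length $h_n$, and put $h=\max h_n$. Let $X$ be the space of discontinuous piecewise polynomials of degree at most $k$, where $k\ge1$.

Write $v_n^\pm$ for the one-sided values at $\xi_n$, with $v_0^-=v_N^+=0$. Put $[v]_n=v_n^+-v_n^-$ and $v(1)=v_N^-$. Derivatives are taken cellwise, and $(v,w)=\int vw$ is never conjugated. Define

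$$\mathcal C_a(v,w)=(av',w)+\sum_{n=0}^{N-1}a(\xi_n)[v]_nw_n^+=-(v,(aw)')-\sum_{n=1}^{N}a(\xi_n)v_n^-[w]_n. \tag{1.2}$$

Define $D,D^0:X\to X$ and the form $A_a$ by

$$(Dv,w)=\mathcal C_1(v,w),\qquad (D^0v,w)=(Dv,w)-v(1)w(1),$$

$$A_a(v,w)=\varepsilon(D^0v,D^0w)+\mathcal C_a(v,w)+\lambda v(1)w(1).$$

The penalty $\lambda\ge0$ is bounded. It may be zero and may depend on the coordinate direction.

Let $V=X^{\otimes d}$. A subscript $j$ on an operator means that it acts in the $j$th variable. Let $B_j$ be the form $A_{a_j}$ applied in the $j$th variable and integrated over the others. The LDG solution $U\in V$ satisfies

$$B(U,w):=\sum_jB_j(U,w)+(bU,w)=(f,w)\qquad\text{for all }w\in V.$$

For $d=2$ this is exactly the method of [3], after its auxiliary variables $\varepsilon D_j^0U$ have been eliminated.

### 1.3 Results

We assume the usual decomposition $u=S+\sum_{\emptyset\ne J\subset\{1,\dots,d\}}E_J$, with

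$$|\partial^\beta S|\le C\quad(|\beta|\le k+3),\qquad |\partial^\beta E_J|\le C\prod_{j\in J}\varepsilon^{-\beta_j}e^{-\alpha(1-x_j)/\varepsilon}\quad(|\beta|\le k+2). \tag{H}$$

This is the hypothesis of [3] with one more derivative of $S$. As there, it presupposes smooth and compatible data. Problems with characteristic layers are not covered.

Fix $\sigma>k+1$ and put

$$\vartheta=\max_n\Big\{h_n+\min(1,h_n/\varepsilon)\,e^{-\alpha(1-\xi_n)/(\sigma\varepsilon)}\Big\},\qquad \ell=\max(\varepsilon,h).$$

For $r>0$ let $\mu_r=1/\max(r,h_n)$ on $I_n$, and define the distance $\rho_r(x,y)=|\int_x^y\mu_r|$. For $s\ge\varepsilon$ let

$$\Lambda_s=\max\big\{1,\ \sup\{\rho_\varepsilon(x,y):\rho_s(x,y)\le1\}\big\}.$$

Write $\mu=\mu_\varepsilon$ and $\Lambda=\Lambda_\ell$, and note that $\Lambda_\varepsilon=1$. We assume that, for some $C_0\ge1$,

$$h\le C_0/N,\qquad \min(h_n,\varepsilon)\le C_0(1-\xi_n)\ \ (n<N),\qquad \Lambda\le C_0\ln(1/\vartheta). \tag{M}$$

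No local quasi-uniformity is required.

**Theorem 1.** *Let $2\le d\le4$ and assume (H) and (M). There are $c_*,C>0$, independent of $\varepsilon$ and of the mesh, such that if $\varepsilon,\vartheta\le c_*$, then $U$ exists uniquely and*

$$\|u-U\|_{L^\infty(\Omega)}\le C\vartheta^{k+1}.$$

The three meshes of [3] are uniform on $[0,\xi_{N/2}]$ and have $\xi_n=1+(\sigma\varepsilon/\alpha)\ln\psi_n$ for $N/2\le n\le N$. The Shishkin mesh has $\psi_n=N^{-2(N-n)/N}$, and is replaced by the uniform mesh if this gives $\xi_{N/2}<\frac12$. On the Bakhvalov–Shishkin and Bakhvalov-type meshes, $\psi_n$ increases linearly to $\psi_N=1$ from $\psi_{N/2}=N^{-1}$ and $\psi_{N/2}=\varepsilon$ respectively.

**Corollary.** *Assume (H) and $2\le d\le4$. There are fixed $\varepsilon_0,N_0$ such that, for $\varepsilon\le\varepsilon_0$ and $N\ge N_0$,*

$$\|u-U\|_{L^\infty(\Omega)}\le C\begin{cases}(N^{-1}\ln N)^{k+1}&\text{on the Shishkin mesh},\\ N^{-(k+1)}&\text{on the Bakhvalov-type mesh},\\ N^{-(k+1)}&\text{on the Bakhvalov–Shishkin mesh, if }\varepsilon\le N^{-1}.\end{cases}$$

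*These rates are sharp, including the power of $\ln N$.*

In particular, the extra logarithms in the bounds of [3] for $\|u-U\|_{L^2}$ can be removed, and the condition $\sigma\ge k+2$ used there can be weakened.

The main step concerns the discrete Green's function $G=G^x\in V$, defined by $B(v,G)=v(x)$ for all $v\in V$. Here and below, $x$ is interior to an element. For a weight $W>0$ put

$$\mathcal V_s(w;W)=\int_\Omega W\Big(s^{-1}|w|+\sum_j|D_jw|\Big)+\int_\Gamma W|w|.$$

**Theorem 2.** *Let $d\ge2$ and $\gamma>0$, assume (M), and let $\varepsilon$ and $\vartheta$ be sufficiently small. Then, uniformly in $x$, $j$ and $\xi\in[0,1]$,*

$$\mathcal V_\ell\big(G;e^{-|y_j-\xi|/\ell}\big)\le C\Lambda^p\ell^{-(d-1)/4}, \tag{1.3}$$

$$\sum_Te^{-\gamma\operatorname{dist}(T,\Gamma)/\varepsilon}\int_T\Big(|G|+\sum_j|D_jG|\Big)+\int_\Gamma|G|\le C, \tag{1.4}$$

*where $T$ runs over the elements.*

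Throughout, $p$ denotes an exponent depending only on $d$. It and the constants $c,C$ may change from line to line. If $h\le\varepsilon$ then $\Lambda=1$, and otherwise $\ell=h\le\vartheta$. Hence $\Lambda\le C\ln(1/\ell)$, and any positive power of $\ell$ absorbs $\Lambda^p$.

Sections 2 and 3 estimate the one-dimensional LDG semigroup. Section 4 uses tensor products of these semigroups as an approximate Green's function. Section 5 proves Theorem 2, and Sections 6 and 7 prove Theorem 1 and the Corollary.

The proof draws on several classical ideas: $(L^\infty,W^{-1,\infty})$ stability [1], one-dimensional resolvent estimates [7], tensor-product arguments [8], weights concentrated around a streamline [11], and correction functions [2].

## 2. One-dimensional tools

In Sections 2 and 3 the mesh may be replaced by any terminal part $\xi_{n_0}<\dots<\xi_N$. When a scale $r$ is fixed, "near $y$" refers to a union of cells within bounded $\rho_r$-distance of $y$. We write $\|\cdot\|_{I}$ for the $L^2(I)$ norm.

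**Variation.** On $I_n$, the function $Dv$ depends only on $e=v-v_{n-1}^-$. It vanishes only if $e=0$, as one sees by testing with $(y-\xi_{n-1})e'$ and then with $1$. By scaling, in each of the $L^1$, $L^2$ and $L^\infty$ norms on $I_n$,

$$\|Dv\|\simeq h_n^{-1}\|v-v_{n-1}^-\|;\qquad\text{in particular}\quad \|Dv\|_{L^1(I_n)}\simeq\|v'\|_{L^1(I_n)}+|[v]_{n-1}|. \tag{2.1}$$

**Projections.** Let $P$ be the $L^2$ projection onto $X$. The Gauss–Radau projections $\pi^-$ and $\pi^+$ preserve, on each cell, the moments of degree less than $k$ and the value at the right and left endpoint respectively. They satisfy

$$\|g-\pi^\pm g\|_{L^\infty(I_n)}\le Ch_n^m\|g^{(m)}\|_{L^\infty(I_n)}\qquad(0\le m\le k+1).$$

By (1.2), $(D\pi^-g,w)=\mathcal C_1(g,w)$ and $(Dw,\pi^+g)=\mathcal C_1(w,g)$. For Lipschitz $g$ this gives

$$D\pi^-g=Pg'\ \text{ if }g(0)=0,\qquad (Dw,\pi^+g)=-(g',w)+g(1)w(1). \tag{2.2}$$

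**A local Sobolev inequality.** Let $\zeta$ be the Legendre polynomial of degree $k$ on $I_N$, normalized by $\zeta(1)=1$ and extended by zero. Then $D^0\zeta=0$. Thus $v^0:=v-v(1)\zeta$ satisfies $Dv^0=D^0v$, and we claim that

$$|v^0(y)|^2\le C\int_{\text{near }y}\big(\mu_r|v|^2+r|D^0v|^2\big). \tag{2.3}$$

Note that $\|v^0\|_{I_n}\le C\|v\|_{I_n}$. If the cell containing $y$ is longer than $r$, (2.3) is an inverse inequality. Otherwise move left through cells of length at most $r$ until one meets the left boundary, meets a longer cell, or has covered a length between $r$ and $2r$. By (2.1), the oscillation of $v^0$ along this run, including the trace just to its left, is at most $Cr^{1/2}\|D^0v\|_{L^2(\text{run})}$. In the three cases one value is controlled, respectively, by the zero inflow value, an inverse inequality, or the mean over the run. This proves (2.3).

**Extension from a long cell.** Let $r\le\min(\varepsilon,h_n)$, and let $q\in X$ be supported on $I_n$ with $|q|\le1$. There is $\psi\in X$, supported near $I_n$ together with $D\psi$, such that

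$$\|\psi\|_\infty+r^{-1}\|\psi-q\|_1+\|D\psi\|_1+r^{1/2}\big(\|D\psi\|_2+\|D^0\psi\|_2\big)\le C. \tag{2.4}$$

If $n=N$, take $\psi=q$. Otherwise take $\psi=q+\pi^-g$, where $g(y)=q_n^-(1-C_0(y-\xi_n)/r)_+$ for $y>\xi_n$ and $g=0$ for $y<\xi_n$. By (M), $\psi(1)=0$. To the right of $\xi_n$ we have $D\psi=Pg'$. Also $\|\pi^-g\|_1\le Cr$, because any cell at whose right end $g\neq0$ lies in the support of $g$. This gives (2.4).

**Multipliers.** For continuous piecewise linear $\phi$, put $\Phi v=\pi^-(\phi v)$ and $\Phi^+v=\pi^+(\phi v)$. Since $\phi v$ has degree at most $k+1$, these are its interpolants at the right and left Radau points. Radau quadrature is exact in degree $2k$. Hence $\Phi$ and $\Phi^+$ are symmetric, and on each cell their eigenvalues are values of $\phi$.

From $(D\Phi v,w)=\mathcal C_1(\phi v,w)=(\phi'v,w)+(Dv,\Phi^+w)$ we obtain

$$D\Phi v=\phi'v+\Phi^+Dv,\qquad \|D^0\Phi v-\phi D^0v\|_{I_n}\le C|\phi'|\big(\|v\|_{I_n}+h_n\|D^0v\|_{I_n}\big). \tag{2.5}$$

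On the last cell the second statement also uses $h_N^{1/2}|v(1)|\le C\|v\|_{I_N}$.

**Lemma 3.** *Let $\phi>0$ and $|\phi'|\le\gamma_0\mu\phi$, with $\gamma_0$ sufficiently small. Put*

$$\mathcal D_\phi(v)=\varepsilon\int\phi|D^0v|^2+\sum_{n=0}^N\phi(\xi_n)|[v]_n|^2.$$

*For constant $a\in[\alpha,\alpha^*]$ and complex $v$,*

$$\operatorname{Re}A_a(\Phi\bar v,v)\ge c\mathcal D_\phi(v)+\int\Big(\frac a2\phi'-C\frac{\phi'^2}{\mu\phi}\Big)|v|^2. \tag{2.6}$$

*For $a\in C^1$ with $a\ge\alpha$ and real $v$,*

$$A_a(v,\Phi v)\ge c\mathcal D_\phi(v)-\int\Big(\frac a2\phi'+C\frac{\phi'^2}{\mu\phi}+C\phi\Big)v^2. \tag{2.7}$$

*Proof.* The penalty term is nonnegative. By (2.5) and $\varepsilon\le1/\mu$, the real part of the diffusion term is at least $\frac\varepsilon2\int\phi|D^0v|^2-C\int\phi'^2|v|^2/(\mu\phi)$.

For constant $a$ we have $\mathcal C_a(\Phi\bar v,v)=\mathcal C_a(\phi\bar v,v)$. Its real part is $\frac a2\int\phi'|v|^2+\frac a2\sum_{n=0}^N\phi(\xi_n)|[v]_n|^2$. This proves (2.6).

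For (2.7), use

$$\mathcal C_a(v,\phi v)=-\tfrac12\int(a\phi)'v^2+\tfrac12\sum_{n=0}^N(a\phi)(\xi_n)[v]_n^2.$$

The difference $e=\Phi v-\phi v$ is cellwise orthogonal to $v'$, and $\|e\|_{I_n}\le Ch_n|\phi'|\,\|v\|_{I_n}$. Therefore

$$|\mathcal C_a(v,e)|\le C\sum_n|\phi'|\big(h_n\|v\|_{I_n}^2+h_n^{1/2}\|v\|_{I_n}|[v]_{n-1}|\big),$$

and Young's inequality finishes the proof. ∎

## 3. The one-dimensional semigroup

Let $a\in[\alpha,\alpha^*]$ be constant. Define $K_t=K_t^x\in X$ by

$$(v,K_0)=v(x),\qquad \frac d{dt}(v,K_t)=-A_a(v,K_t)\qquad(v\in X).$$

Put $c_0=\frac18\min(1,\alpha,1/\alpha^*)$.

**Proposition 4.** *There is $\nu_0\in(0,1)$ with the following property. Let $s\ge\varepsilon$ and $0<\nu\le\nu_0$, and suppose that one of the following holds:*

- **(I)** *$\omega=\nu/s$ and $W_x(y)=\exp(c_0\nu\rho_s(x,y))$;*
- **(II)** *all $h_n\le s$, $\omega=-c_0\nu/s$ and $W_x(y)=\exp(\nu(y-x)/s+c_0\nu\rho_s(x,y))$.*

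*Then, with $C$ depending on $\nu$,*

$$\sup_{t>0}e^{-\omega t}\big(\|W_xK_t\|_1+t\|W_xK_t\|_\infty\big)+\int_0^\infty e^{-\omega t}\big(\|W_xDK_t\|_1+|(W_xK_t)(1)|\big)\,dt\le C\Lambda_s^4.$$

*Proof.* Write $A^z(v,w)=z(v,w)+A_a(v,w)$. The Laplace transform $g=g_z^x$ of $K_t$ solves $A^z(v,g)=v(x)$ for all $v\in X$. Put

$$\|v\|_{*,x}=\|W_xDv\|_1+\|W_xv\|_\infty.$$

**Step 1: $|z|\ge M/\varepsilon$ and $|\arg z|\le3\pi/4$, with $M$ large.** We work at the scale $r=(\varepsilon/|z|)^{1/2}$ and put $\theta=r/\varepsilon\le M^{-1/2}$. Let $\phi$ be the nodal interpolant of $e^{\gamma_1\rho_r(x,\cdot)}$, and let

$$\mathcal E(v)=\int\phi\big(r^{-1}|v|^2+r|D^0v|^2\big)+\theta\phi(1)|v(1)|^2.$$

By (2.5),

$$\theta A^z(\Phi\bar v,v)=\theta z(\Phi\bar v,v)+r\int\phi|D^0v|^2+\theta(a+\lambda)\phi(1)|v(1)|^2+O(\gamma_1+\theta)\,\mathcal E(v).$$

We have $\theta|z|=1/r$, and $|zt_1+t_2|\ge c(|z|t_1+t_2)$ for $t_1,t_2\ge0$. So we can fix $\gamma_1$ small and $M$ large such that

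$$\theta|A^z(\Phi\bar v,v)|\ge c\,\mathcal E(v). \tag{3.1}$$

In particular $g$ exists. We require $\nu_0\le\gamma_1/8$, so that $W_x\phi^{-1/2}\le Ce^{-\gamma_1\rho_r(x,\cdot)/4}$.

Diffusion does not act on $\zeta$, so we split off this mode:

$$g=\beta\zeta+\tilde g,\qquad \beta(z)=\frac{\zeta(x)}{z\|\zeta\|_2^2+a+\lambda}.$$

Here $\beta=0$ unless $x\in I_N$, and $|\beta|\le C/(1+|z|h_N)$. The remainder satisfies

$$A^z(v,\tilde g)=F(v):=v(x)-\beta A^z(v,\zeta),$$

and $F(\zeta)=0$. Since $A_a(v^0,\zeta)=\pm a[v^0]_{N-1}$, it follows that

$$|F(v)|=|F(v^0)|\le C\sup_{\text{near }x}|v^0|.$$

Now (3.1), (2.3) and (2.5) give $\mathcal E(\tilde g)^{1/2}\le C\theta$. Another use of (2.3) gives $|\tilde g|\le C\theta^{1/2}\phi^{-1/2}$.

On the union of the cells with $h_n\le r$, Cauchy–Schwarz yields

$$\int W_x\big(r^{-1}|\tilde g|+|D^0\tilde g|\big)\le C\theta.$$

On a cell with $h_n>r$, (2.1) gives $\|D\tilde g\|_{L^1(I_n)}\le C\theta^{1/2}\phi(\xi_n)^{-1/2}$. For $q$ and $\psi$ as in (2.4) we also have

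$$z(q,\tilde g)=F(\psi)-A_a(\psi,\tilde g)-z(\psi-q,\tilde g). \tag{3.2}$$

Each term on the right is at most $C\phi(\xi_n)^{-1/2}$ in modulus. This follows from (2.4), which implies $\|\psi-q\|_2\le Cr^{1/2}$, and from $\mathcal E(\tilde g)^{1/2}\le C\theta$. Hence $|z|\,\|\tilde g\|_{L^1(I_n)}\le C\phi(\xi_n)^{-1/2}$.

Each such cell has $\rho_r$-length one, so these bounds can be summed. We obtain

$$|z|\,\|W_xg\|_1\le C,\qquad \|\tilde g\|_{*,x}\le C(\varepsilon|z|)^{-1/4}. \tag{3.3}$$

**Step 2: $\operatorname{Re}z\ge\omega$ and $|z|\le2M/\varepsilon$.** Now we work at the scale $r=\varepsilon$. Let $\phi$ be the nodal interpolant of

$$W_x(y)^2\exp\Big(2c_0\nu\rho_s(x,y)+\frac{c_0\nu}{\Lambda_s}\int_x^y\mu\Big). \tag{3.4}$$

Since $\rho_\varepsilon\le\Lambda_s(1+\rho_s)$,

$$W_x\phi^{-1/2}\le Ce^{-c_0\nu\rho_s(x,\cdot)/2},\qquad \int W_x\phi^{-1/2}\mu\le C\Lambda_s. \tag{3.5}$$

The logarithmic derivative $\kappa$ of (3.4) satisfies $|\kappa|\le7\nu\mu$ and

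$$\kappa\ge\frac{c_0\nu\mu}{\Lambda_s}-\frac{4c_0\nu}s\ \text{ in case (I)},\qquad \kappa\ge\frac{c_0\nu\mu}{\Lambda_s}+\frac\nu s\ \text{ in case (II)}.$$

On each cell, up to factors $1+O(\nu)$, the function $\phi$ is constant and $\phi'/\phi$ equals the mean of $\kappa$.

We apply (2.6) with $\nu_0$ small. By the choice of $c_0$, the term $\omega(\Phi\bar v,v)$ absorbs the contribution of $-4c_0\nu/s$ in case (I). In case (II) it is absorbed by the contribution of $\nu/s$. Thus, on the whole half-plane $\operatorname{Re}z\ge\omega$,

$$\operatorname{Re}A^z(\Phi\bar v,v)\ge\frac c{\Lambda_s}\mathcal E(v),\qquad\text{where now}\quad \mathcal E(v)=\int\phi\big(\mu|v|^2+\varepsilon|D^0v|^2\big)+\phi(1)|v(1)|^2. \tag{3.6}$$

By (2.3), $|v|\le C\phi^{-1/2}\mathcal E(v)^{1/2}$. Treating short and long cells as in Step 1 and using (3.5), we also get $\|v\|_{*,x}\le C\Lambda_s\mathcal E(v)^{1/2}$.

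Put $m_z=\min(1,\mu/|z|)$. We claim that

$$|g(y)|\le C\Lambda_sm_z(y)\phi(y)^{-1/2},\qquad \|g\|_{*,x}\le C\Lambda_s^2m_z(x). \tag{3.7}$$

By (3.6), $\mathcal E(g)^{1/2}\le C\Lambda_s$, which proves both bounds with $m_z$ replaced by $1$. On cells with $h_n\le\varepsilon$ we have $m_z\ge1/(2M)$. It remains to gain the factor $1/(|z|h_n)$ on cells with $h_n>\varepsilon$.

For the first bound, use (3.2) with $g$ in place of $\tilde g$ and $\psi(x)$ in place of $F(\psi)$. Estimate the diffusion term by Cauchy–Schwarz. Estimate the other terms by the $L^1$ bounds in (2.4) and the supremum of $|g|$ near $I_n$. Since $|z|\varepsilon\le2M$, this gives $|z(q,g)|\le C\Lambda_s\phi(\xi_n)^{-1/2}$, as required.

For the second bound, let $x\in I_n$. Write $v(x)=C_1h_n^{-1}(v,q)$ with $|q|\le1$, and extend $q$ to $\psi$ by (2.4). Then $\hat g=g-C_1\psi/(zh_n)$ satisfies

$$A^z(v,\hat g)=\frac{C_1}{zh_n}\big[z(v,q-\psi)-A_a(v,\psi)\big].$$

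For $v=\Phi\bar{\hat g}$ the bracket is $O(\mathcal E(\hat g)^{1/2})$, by (2.4), (2.5) and the second form of (1.2). Since $\mathcal E(\psi)\le C$, (3.6) gives $\mathcal E(g)^{1/2}\le C\Lambda_s/(|z|h_n)$. This proves (3.7).

**Step 3: inverting the Laplace transform.** The resolvent of the semigroup is $\mathcal R(z)v=\int v(y)g_z^y\,dy$, and the weights satisfy $W_x(y')\le W_x(y)W_y(y')$.

In both cases $|z-\omega|m_z\le C\mu$ for $\operatorname{Re}z\ge\omega$. So (3.3), (3.5) and (3.7) show that, in the norm $\|W_x\cdot\|_1$,

$$\|\mathcal R(z)\|\le L/|z-\omega|\quad(\operatorname{Re}z\ge\omega),\qquad L=C\Lambda_s^2.$$

A Neumann series extends this bound, with constant $CL$, to the sector $|\arg(z-\omega)|\le\pi/2+c/L$. The usual contour integral then bounds the semigroup by $CL^2e^{\omega t}$. Since $\|W_xK_0\|_1\le C$, the $L^1$ estimate follows.

For the remaining estimates we show that

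$$\int_{\operatorname{Re}z=\omega}\|\partial_zg\|_{*,x}\,|dz|\le C\Lambda_s^4. \tag{3.8}$$

For $|z|\le2M/\varepsilon$, the identity $\partial_zg=-\mathcal R(z)g$ and the two bounds in (3.7) give

$$\|\partial_zg\|_{*,x}\le\int W_x(y)|g_z^x(y)|\,\|g_z^y\|_{*,y}\,dy\le C\Lambda_s^3\int W_x\phi^{-1/2}m_z^2.$$

Now use $\int m_z^2\,|dz|\le4\mu$ and (3.5). For $|z|\ge2M/\varepsilon$, Cauchy's estimate and (3.3) give

$$\|\partial_zg\|_{*,x}\le C|z|^{-1}(\varepsilon|z|)^{-1/4}+Ch_N(1+h_N|z|)^{-2},$$

whose integral is bounded. This proves (3.8).

The function $-\partial_zg$ is the Laplace transform of $tK_t$. Fourier inversion and (3.8) therefore bound $te^{-\omega t}\|W_xK_t\|_\infty$.

Finally we use Hardy's inequality [9]: if $\varphi$ vanishes on $(-\infty,0)$ and $\hat\varphi\in L^1(\mathbb R)$, then $\int_0^\infty|\varphi(t)|\,dt/t\le C\|\hat\varphi\|_1$. Apply it to $te^{-\omega t}K_t(1)$, and to $te^{-\omega t}DK_t(y)$ for each $y$. Multiplying by $W_x$, integrating in $y$ and using (3.8) completes the proof. ∎

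## 4. Weighted maximum-norm stability

Let $\Omega'$ be either $\Omega$ or a strip $\{y_1>\xi_{n_0}\}$, and let $V'$ consist of the functions in $V$ that vanish outside $\Omega'$. The restriction of $B$ to $V'$ is the LDG form of $\Omega'$.

**Proposition 5.** *Let $\gamma>0$ be sufficiently small, and then let $\ell$ be sufficiently small. Suppose that one of the following holds:*

- **(i)** *$s\in\{\varepsilon,\ell\}$, the elements of $\Omega'$ have length at most $s$ in the first direction, $W=e^{-\gamma(1-y_1)/s}$ and $\omega=0$;*
- **(ii)** *$s=\ell$, $\Omega'=\Omega$, $W=e^{-\gamma|y_1-\xi|/\ell}$ and $\omega=1/\ell$.*

*Then*

$$\|v/W\|_\infty\le C\Lambda_s^p\sup_{w\in V'}\frac{|B(v,w)+\omega(v,w)|}{\mathcal V_s(w;W)}\qquad(v\in V'). \tag{4.1}$$

*Moreover, if $v\in V$ and $B(v,w)=(g,w)$ for all $w\in V$, then*

$$\|v\|_\infty\le C\Lambda^p\Big(\ell\|g\|_\infty+\sup_Q\ell^{-d/2}\|v\|_{L^2(Q)}\Big), \tag{4.2}$$

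*where $Q$ runs over the cubes of side $\ell$ in $\Omega$.*

*Proof.* Fix $x\in\Omega'$. Let $B^x$ be the form $B$ with $a$ replaced by $a(x)$ and $b$ by zero. The product $\mathbf K_t=\bigotimes_jK_t^{x_j}$ of the corresponding one-dimensional kernels satisfies

$$(v,\mathbf K_0)=v(x),\qquad \frac d{dt}(v,\mathbf K_t)=-B^x(v,\mathbf K_t).$$

We apply Proposition 4 to each factor. In case (i), use (II) with $\nu=\gamma$ in the first direction and (I) with $\nu=c_0\gamma/d$ in the others. In case (ii), use (I) with $\nu=\min(\nu_0,1/(2d))$ in every direction, and require $\gamma\le c_0\nu/2$.

Put $\varrho(y)=1+\sum_j\rho_s(x_j,y_j)$. In both cases the one-dimensional exponents and weights satisfy

$$\sum_j\omega_j\le\omega-c/s,\qquad W(y)\varrho(y)\le CW(x)\prod_jW_{x_j}(y_j).$$

Hence $G^0=\int_0^\infty e^{-\omega t}\mathbf K_t\,dt$ satisfies

$$B^x(v,G^0)+\omega(v,G^0)=v(x),\qquad \mathcal V_s(G^0;W\varrho)\le C\Lambda_s^{4d}W(x).$$

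For a derivative or boundary term in direction $j$, we have used the time integral of Proposition 4 in that direction and the $L^1$ bound in the others. For the term $s^{-1}|G^0|$ we have used the spare factor $e^{-ct/s}$.

Since $|y-x|+h\le C\ell\varrho(y)$ and $s\le\ell$, the second form of (1.2) and (2.1) give

$$|(B-B^x)(v,w)|\le C\ell\,\|v/W\|_\infty\,\mathcal V_s(w;W\varrho). \tag{4.3}$$

So $|v(x)|/W(x)$ is bounded by the right-hand side of (4.1) plus $C\ell\Lambda_s^{4d}\|v/W\|_\infty$. Taking the supremum over $x$ and absorbing the last term proves (4.1).

For (4.2), use the parameters of case (ii) with $W=1$, and write

$$v(x)=(v,\mathbf K_\ell)+B^x\Big(v,\int_0^\ell\mathbf K_t\,dt\Big).$$

Proposition 4 gives $|\mathbf K_\ell(y)|\le C\Lambda^{4d}\ell^{-d}e^{-c|y-x|/\ell}$, which bounds the first term. By (4.3), the second is at most $C\ell\Lambda^{4d}(\|g\|_\infty+\|v\|_\infty)$. Absorb as before. ∎

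Case (i) with $\Omega'=\Omega$ and $s=\ell$ shows that $U$ and $G$ exist uniquely. In finite dimensions, (4.1) in case (i) is equivalent to its transpose

$$\mathcal V_s(w;W)\le C\Lambda_s^p\sup_{v\in V'}\frac{|B(v,w)|}{\|v/W\|_\infty}\qquad(w\in V'). \tag{4.4}$$

## 5. Proof of Theorem 2

By symmetry it suffices to treat the first coordinate direction, and we may assume that $\gamma$ is small.

### 5.1 Proof of (1.4)

By (4.4) with $s=\ell$,

$$\mathcal V_\ell\big(G;e^{-\gamma(1-y_1)/(2\ell)}\big)\le C\Lambda^p. \tag{5.1}$$

If $h\le\varepsilon$, then $\ell=\varepsilon$ and $\Lambda=1$, and there is nothing more to prove. Otherwise we remove the factor $\Lambda^p$ by applying (4.4) with $s=\varepsilon$ on the fine strip.

Let $I_{n_0}$ be the last cell longer than $\varepsilon$, and put $\tau=1-\xi_{n_0}$ and $\Omega'=\{y_1>\xi_{n_0}\}$. By the definition of $\vartheta$ we have $e^{-\alpha\tau/(\sigma\varepsilon)}\le\vartheta$. So $\tau\ge10\varepsilon$ when $\vartheta$ is small, and by (M),

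$$\Lambda^pe^{-\gamma\tau/(2\varepsilon)}\le C. \tag{5.2}$$

Choose $n_1$ with $\varepsilon\le\xi_{n_1}-\xi_{n_0}\le2\varepsilon$. Let $\phi(y_1)$ rise linearly from $0$ to $1$ on $[\xi_{n_0},\xi_{n_1}]$ and be constant on either side. Put

$$Z=\{\xi_{n_0}<y_1<\xi_{n_1+1}\},\qquad \mathcal J=\sum_j\int_{\Omega'}|D_jG|+\int_{\Gamma\cap\partial\Omega'}|G|.$$

By (5.1), $\mathcal J\le C\Lambda^pe^{\gamma\tau/(2\varepsilon)}$. Writing $y=(y_1,y')$, (2.1) gives $\int\sup_{y_1>\xi_{n_0}}|G|\,dy'\le C\mathcal J$, and hence $\varepsilon^{-1}\int_Z|G|\le C\mathcal J$.

We claim that

$$|B(v,\Phi G)-B(\Phi v,G)|\le C\mathcal J\|v\|_{L^\infty(Z)}\qquad(v\in V'). \tag{5.3}$$

The penalty terms and the diffusion terms in directions $j>1$ cancel, because $\Phi$ is symmetric and acts only in $y_1$. The convection and reaction terms cancel outside $Z$. Inside $Z$ each obeys the stated bound, by the second form of (1.2), (2.1) and (2.5).

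By (2.5) and the symmetry of $\Phi^+$, the remaining diffusion terms differ by

$$(D_1v,\varepsilon\phi'G)-(\varepsilon\phi'v,D_1G).$$

Here $\varepsilon\phi'$ is a bounded constant on $(\xi_{n_0},\xi_{n_1})$ and zero elsewhere. So the second term obeys the bound. So does the first, by the second form of (1.2), since the variation of $\varepsilon\phi'G$ in $y_1$, integrated over $y'$, is at most $C\mathcal J$. This proves (5.3).

Let $W=e^{-\gamma(1-y_1)/\varepsilon}$. Then $W\le Ce^{-\gamma\tau/\varepsilon}$ on $Z$, and $B(\Phi v,G)=(\Phi v)(x)$. So (5.2) and (5.3) give $|B(v,\Phi G)|\le C\|v/W\|_\infty$. Since $\Lambda_\varepsilon=1$, (4.4) yields

$$\mathcal V_\varepsilon(\Phi G;W)\le C.$$

This controls the face $y_1=1$ and all elements to the right of $\xi_{n_1}$.

Any other element has distance $\Delta\ge\tau-2\varepsilon$ from that face. Therefore $e^{-\gamma\Delta/\varepsilon}\le Ce^{-\gamma\tau/(2\varepsilon)}e^{-\gamma\Delta/(2\ell)}$, and these elements are controlled by (5.1) and (5.2). ∎

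### 5.2 An estimate along streamlines

**Lemma 6.** *Let $B(v,w)=(g,w)$ for all $w\in V$, where $|g|\le\ell^{-1}e^{-\gamma|y_1-\xi|/\ell}$. Then, for every cube $Q\subset\Omega$ of side $\ell$,*

$$\|v\|_{L^2(Q)}^2\le C\ell^{1+(d-1)/2}.$$

*Proof.* **The weight.** Extend $(a_2,\dots,a_d)/a_1$ to a bounded field on $\mathbb R^d$ with Lipschitz constant $L$. Let $y'=\Xi(y_1)$ be its integral curve through the centre $o$ of $Q$, and put

$$\Psi(y)=\big(1+\ell^{-1}e^{2Ly_1}|y'-\Xi(y_1)|^2\big)^{1/2}.$$

Then $\Psi\le C$ on $Q$, and in $\Omega$,

$$a\cdot\nabla\Psi\ge0,\qquad |\nabla\Psi|\le C\ell^{-1/2},\qquad |\nabla^2\Psi|\le C\ell^{-1},\qquad \int e^{-\Psi}dy'\le C\ell^{(d-1)/2}.$$

Let $\chi(y_1)$ be the cellwise maximum of $e^{-\gamma|y_1-\xi|/\ell}+e^{-|y_1-o_1|/\ell}$. Define

$$\kappa_j(y_j)=M(1+h\mu(y_j))+\delta_{j1}\gamma_2\ell^{-1}\chi(y_1),\qquad \kappa=\sum_j\kappa_j,$$

$$\tilde\phi=\exp\Big(-\Psi-\sum_j\int_0^{y_j}\kappa_j\Big).$$

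We shall choose $\gamma_2$ small and $M$ large. We then take $\ell$ so small that $\ell^{1/2}\le\gamma_2$ and $\kappa_j\le3\gamma_2\mu(y_j)$. Since $h\int\mu\le hN\le C_0$, we have $\tilde\phi\simeq e^{-\Psi}$.

Let $\phi$ be the piecewise multilinear nodal interpolant of $\tilde\phi$. On an element $T$ with centre $y_T$, put $\phi_T=\tilde\phi(y_T)$. The oscillation of $\ln\tilde\phi$ on $T$ is at most $C\ell^{1/2}+\sum_j\min(3\gamma_2,\ell\kappa_j)$. Also, $\partial_j\phi$ is an average of values of $\partial_j\tilde\phi$ on $T$. It follows that on $T$ we have $|\partial_j\phi|\le C\gamma_2\mu(y_j)\phi$ and

$$\big|a_j\partial_j\phi-(a_j\partial_j\tilde\phi)(y_T)\big|+\frac{(\partial_j\phi)^2}{\mu(y_j)\phi}\le C\phi_T(1+\gamma_2\kappa), \tag{5.4}$$

with $C$ independent of $M$ and $\gamma_2$. Moreover $-(a\cdot\nabla\tilde\phi)(y_T)\ge\alpha\kappa\phi_T$.

**The test function.** Let $w\in V$ interpolate $\phi v$ at the tensor-product right Radau points. In $B_j(v,w)$, replace the integration over the variables other than $y_j$ by Radau quadrature. On each quadrature line $w=\Phi v$, so (2.7) applies there.

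The quadrature is exact except for the variation of $a_j$. By (2.1), its error is at most

$$Ch\sum_T\phi_T\|D_jv\|_T\|v\|_T.$$

Let $I_n$ be the $j$th side of $T$. The product $\|D_jv\|_T\|v\|_T$ is bounded by a constant times

- $h_n^{-1}\|v\|_T^2+\|[v]_{n-1}\|^2$, if $h_n>\varepsilon$;
- $\varepsilon^{-1}\|v\|_T^2+\varepsilon\|D_j^0v\|_T^2$, if $h_n\le\varepsilon$ and $n<N$;
- $\|[v]_N\|^2+h_N\|D_j^0v\|_T^2$, if $h_n\le\varepsilon$ and $n=N$.

Here the jumps are measured in $L^2$ on faces of $T$. The last case uses that both $h_N^{-1/2}\|v\|_T$ and $h_N^{1/2}\|D_jv\|_T$ are at most $C(\|[v]_N\|+h_N^{1/2}\|D_j^0v\|_T)$.

For small $h$, the jump and gradient contributions to the quadrature error are absorbed by the term $c\mathcal D_\phi$ in (2.7). Summing over $j$, including the reaction term and using (5.4), we find

$$B(v,w)\ge\sum_T\phi_T\|v\|_T^2\Big[\frac\alpha2\kappa-C\gamma_2\kappa-C\sum_j(1+h\mu(y_j))\Big]\ge c\int\phi\kappa v^2,$$

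once $\gamma_2$ is small and $M$ is large.

Since $B(v,w)=(g,w)$ and $\|w\|_T\le C\phi_T\|v\|_T$,

$$\int\phi\kappa v^2\le C\int\phi\,\frac{g^2}\kappa\le C\int e^{-\Psi}\ell^{-1}e^{-\gamma|y_1-\xi|/\ell}\le C\ell^{(d-1)/2}.$$

On $Q$ we have $\phi\kappa\ge c/\ell$, and the lemma follows. ∎

### 5.3 Proof of (1.3)

Let $W=e^{-\gamma|y_1-\xi|/\ell}$ with $\gamma\le1$ small. By the Hahn–Banach theorem there is a functional $F$ on $V$ with $|F(w)|\le\mathcal V_\ell(w;W)$ and $F(G)=\mathcal V_\ell(G;W)$. Define $v_1,v_2\in V$ by

$$B(v_1,w)+\ell^{-1}(v_1,w)=F(w),\qquad B(v_2,w)=\ell^{-1}(v_1,w).$$

Then $F(G)=(v_1+v_2)(x)$. Case (ii) of (4.1) gives $|v_1|\le C\Lambda^pW$. Lemma 6 and (4.2) then give $\|v_2\|_\infty\le C\Lambda^p\ell^{-(d-1)/4}$. ∎

## 6. Proof of Theorem 1

Let $\Pi=\prod_j\pi_j^-$ and $\Pi_j'=\prod_{i\ne j}\pi_i^-$. Write $\langle\cdot,\cdot\rangle_{j,n}$ for the inner product on the section $y_j=\xi_n$.

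Since $u$ vanishes on $\partial\Omega$, we have $\Pi u=0$ on $\Gamma$, and (2.2) gives $D_j^0\Pi u=P_j\Pi_j'\partial_ju$. The upwind trace of $\Pi u-u$ on $y_j=\xi_n$ is $(\Pi_j'-I)u$, and this expression vanishes for $n=0$. So (1.2) and (2.2) give $B(\Pi u-U,w)=R(u;w)$, where

$$\begin{aligned}R(u;w)={}&\sum_j\Big\{\varepsilon\big((\Pi_j'-\pi_j^+)\partial_ju,D_j^0w\big)+\varepsilon\big\langle(I-\pi_j^+)\partial_ju,w\big\rangle_{j,N}\\&\qquad-\big((\Pi-I)u,\partial_j(a_jw)\big)-\sum_{n=0}^N\big\langle a_j(\Pi_j'-I)u,[w]_n\big\rangle_{j,n}\Big\}+\big(b(\Pi-I)u,w\big).\end{aligned}$$

This expression is linear in $u$ and makes sense without boundary conditions. Therefore

$$(\Pi u-U)(x)=R(S;G)+\sum_JR(E_J;G).$$

### 6.1 The layer components

Let $F$ be $E_J$ or $\varepsilon\partial_jE_J$, let $T=\prod_iI_{n_i}$, and put $\gamma=\alpha(1-(k+1)/\sigma)>0$. By (H),

$$\|(I-\pi_i^\pm)F\|_{L^\infty(T)}\le C\prod_{l\in J}e^{-\alpha(1-\xi_{n_l})/\varepsilon}\times\begin{cases}\min(1,h_{n_i}/\varepsilon)^{k+1},&i\in J,\\ h^{k+1},&i\notin J.\end{cases}$$

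In both cases this is at most $C\vartheta^{k+1}e^{-\gamma\operatorname{dist}(T,\Gamma)/\varepsilon}$. By the stability of the projections, the same bound holds for every projection error in $R(E_J;G)$. Hence (2.1) and (1.4) give

$$|R(E_J;G)|\le C\vartheta^{k+1}. \tag{6.1}$$

These bounds, together with $\|S-\Pi S\|_\infty\le Ch^{k+1}$, also show that $\|u-\Pi u\|_\infty\le C\vartheta^{k+1}$.

### 6.2 The smooth component

Estimate (1.3) loses a factor $\ell^{-(d-1)/4}$. We compensate by gaining a factor $\ell$ in the residual.

Let $\Theta=1/\ell$ on the elements within distance $\ell$ of $\partial\Omega$, and $\Theta=1$ elsewhere. Put

$$\mathcal M(w)=\int_\Omega\Theta\Big(|w|+\ell\sum_j|D_jw|\Big)+\int_{\partial\Omega}|w|.$$

Use (1.3) with $\xi=0$ and $\xi=1$, and also integrate it over $\xi\in(0,1)$. With (2.1) for the inflow boundary, this gives

$$\mathcal M(G)\le C\Lambda^p\ell^{-(d-1)/4}. \tag{6.2}$$

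Let $\delta=\ell h^{k+1}$, and write $\equiv$ for equality up to $O(\delta\mathcal M(w))$. Put $e_i=\pi_i^--I$. A product of two projection errors in different variables, applied to $S$ or $\partial_jS$, is $O(h^{k+2})$.

**Diffusion terms.** Those in direction $j$ are

$$\equiv\varepsilon\big((I-\pi_j^+)\partial_jS,D_jw\big)+\varepsilon\sum_{i\ne j}(\pi_j^+e_i\partial_jS,D_jw).$$

By (2.2), each term of the last sum is $\equiv-\varepsilon(e_i\partial_j^2S,w)$. The function $e_i\partial_j^2S$ is $O(h^{k+1})$ and has zero cell means in $y_i$. So this term is at most $C\varepsilon h^{k+2}\|D_iw\|_1$, and is $\equiv0$.

**Convection terms.** Write $\Pi-I=(\Pi_j'-I)+e_j\Pi_j'$ and integrate the first part by parts. The terms in direction $j$ become

$$\big(a_j(\Pi_j'-I)\partial_jS,w\big)-\big(e_j\Pi_j'S,\partial_j(a_jw)\big).$$

If $e$ is orthogonal on $I_n$ to polynomials of degree less than $k$, then freezing $a$ and using an inverse inequality gives

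$$\Big|\int_{I_n}e\,(aw)'\Big|\le C\|a\|_{C^1}\|e\|_{L^\infty(I_n)}\|w\|_{L^1(I_n)}. \tag{6.3}$$

Discarding products of projection errors and regrouping, we obtain

$$R(S;w)\equiv\sum_i\Big\{\varepsilon\big((I-\pi_i^+)\partial_iS,D_iw\big)+H_i(w)\Big\},$$

$$H_i(w)=-\big(e_iS,\partial_i(a_iw)\big)+\Big(be_iS+\sum_{j\ne i}a_je_i\partial_jS,\ w\Big).$$

Let $\bar w$ be the cellwise mean of $w$ in $y_i$. Since $e_i$ produces zero means and the coefficients are Lipschitz, $|H_i(\bar w)|\le Ch^{k+2}\|w\|_1$. By (2.1), on $I_n$ the difference $w-\bar w$ is $h_n$ times a fixed linear function of $D_iw$.

Applying the Riesz representation theorem on each cell to $H_i(w-\bar w)$, and using (6.3), we conclude that

$$R(S;w)\equiv\sum_i(\chi_i,D_iw),\qquad |\chi_i|+\sum_{j\ne i}|\partial_j\chi_i|\le C\delta. \tag{6.4}$$

Here $\chi_i$ belongs to $X$ as a function of $y_i$ and is Lipschitz in the other variables. This step uses $k+3$ derivatives of $S$.

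**Lemma 7.** *For each $i$ there is $Y_i\in V$ with $\|Y_i\|_\infty\le C\delta$ and $B(Y_i,w)\equiv(\chi_i,D_iw)$.*

*Proof.* Take $i=1$ and put

$$\chi=\chi_1\prod_{j>1}\min\big(1,\ y_j/\ell,\ (1-y_j)/\ell\big).$$

Then $(\chi,D_1w)\equiv(\chi_1,D_1w)$, and $\chi$ vanishes for $y_j\in\{0,1\}$, $j>1$. Also $|\nabla_{y'}\chi|\le C\delta\Theta'$, where $\Theta'(y')=1/\ell$ within distance $\ell$ of $\partial(0,1)^{d-1}$ and $\Theta'=1$ elsewhere.

**An auxiliary first-order problem.** Fix $y'$, and let $\hat a=a_1(\xi_{n-1},y')$ on $I_n$. With $D^*$ the transpose of $D$, let $q\in X$ solve the coercive problem

$$\varepsilon D^*q+\hat aq=-\chi.$$

We claim that $\|q\|_\infty\le C\|\chi\|_\infty$ on this line. Testing with $q1_{I_n}$ gives

$$\frac\varepsilon2\big[(q_{n-1}^+)^2-(q_n^+)^2\big]+\alpha\|q\|_{I_n}^2\le\|\chi\|_{I_n}\|q\|_{I_n}. \tag{6.5}$$

Choose $n$ so that $|q_{n-1}^+|$ is maximal. Then (6.5) and an inverse inequality bound all the values $q_n^+$ by $C\|\chi\|_\infty$.

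The mirror image of (2.1) gives

$$\|q-q_n^+\|_{L^\infty(I_n)}\le C(h_n/\varepsilon)\big(\|\chi\|_\infty+\|q\|_{L^\infty(I_n)}\big).$$

This proves the claim on cells with $h_n\le c\varepsilon$, for a small $c$. On the other cells it follows from (6.5).

Thus $|q|\le C\delta$. Differentiating the equation in $y'$ and applying the claim again gives $|\nabla_{y'}q|\le C\delta\Theta'$.

**The corrector on a line.** Let $\tilde q\in X$ have the same cell moments of degree less than $k$ as $q$, with $\tilde q_n^-=q_n^+$ for $1\le n\le N$. By (1.2), $(D\tilde q,w)=-(q,Dw)+q_0^+w_0^+$. Hence

$$\tilde Y=\tilde q-q_0^+(1-y_1)$$

satisfies $\tilde Y(1)=0$ and

$$\varepsilon D^0\tilde Y=\varepsilon q_0^+-\varepsilon D^*q=\varepsilon q_0^++\hat aq+\chi.$$

Freezing $a_1$ in the second form of (1.2) gives

$$\mathcal C_{a_1}(\tilde Y,w)=-(\hat aq,Dw)+O(\delta)\big(\|w\|_1+|w_0^+|\big).$$

When we add the diffusion term, the two terms containing $(\hat aq,Dw)$ cancel. Integrating over $y'$, we obtain $B_1(\tilde Y,w)\equiv(\chi,D_1w)$.

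**Projection in the other variables.** Put $Y_1=\Pi_1'\tilde Y$, so that $\|Y_1\|_\infty\le C\delta$. Both $\tilde Y$ and $\varepsilon D_1^0\tilde Y$ have $y'$-gradients bounded by $C\delta\Theta'$. Hence

$$|Y_1-\tilde Y|+\varepsilon|D_1^0(Y_1-\tilde Y)|\le C\delta h\Theta'',$$

where $\Theta''(y')\le\Theta$ is the cellwise maximum of $\Theta'$. It follows that $B_1(Y_1-\tilde Y,w)\equiv0$.

For $j>1$, the function $\tilde Y$ vanishes at $y_j=0$ and $y_j=1$. So (2.2) gives $|D_jY_1|=|D_j^0Y_1|\le C\delta\Theta$, and the first form of (1.2) gives $B_j(Y_1,w)\equiv0$. Finally $(bY_1,w)\equiv0$. ∎

Take $w=G$ in (6.4) and Lemma 7. Since $B(Y_i,G)=Y_i(x)$, (6.2) gives

$$|R(S;G)|\le C\delta\big(1+\mathcal M(G)\big)\le C\Lambda^p\ell^{(5-d)/4}h^{k+1}.$$

Together with Section 6.1, this proves in every dimension that

$$\|u-U\|_\infty\le C\vartheta^{k+1}+C\Lambda^p\ell^{(5-d)/4}h^{k+1}. \tag{6.6}$$

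For $d\le4$ the last term is at most $Ch^{k+1}\le C\vartheta^{k+1}$. This proves Theorem 1. ∎

For $d\ge5$, since $\ell\ge1/N$, (6.6) loses at most a factor $N^{(d-5)/4}(\ln N)^p$, whose exponents do not depend on $k$. So arbitrarily high uniform order is attained in every dimension.

## 7. Proof of the Corollary

We check (M) and estimate $\vartheta$.

**Coarse cells.** These have $N^{-1}\le h_n\le2N^{-1}$ and $1-\xi_n\ge c\varepsilon$. Their exponential term in $\vartheta$ is at most $\min(1,h_n/\varepsilon)\psi_{N/2}\le2/N$. If the Shishkin mesh is uniform, we use $h_n/\varepsilon\le CN^{-1}\ln N$ instead. Once $h\le C/N$ is known, $\mu\le C/\ell$ on these cells, so they contribute $O(1)$ to $\Lambda$.

**Fine Shishkin cells.** These are all equal, with $h_n\le1/N$ and $h_n/\varepsilon\le CN^{-1}\ln N$. Hence $\int\mu\le C\ln N$ over the fine part. Thus (M) holds and $\vartheta\le CN^{-1}\ln N$.

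**Fine cells of the other two meshes.** Let $\Delta=\psi_n-\psi_{n-1}\simeq1/N$. From $h_n=(\sigma\varepsilon/\alpha)\ln(\psi_n/\psi_{n-1})$ and $\psi_{n-1}\ge\varepsilon$ we get

$$h_n\le C/N,\qquad \min(1,h_n/\varepsilon)\simeq\Delta/\psi_n\le(n-N/2)^{-1}.$$

Hence $\vartheta\le C/N$ and $\Lambda\le C\ln N$. Since $\psi_{n+1}\le2\psi_n$, we also have $1-\xi_n\ge h_{n+1}\ge c\min(\varepsilon,h_n)$ for $N/2<n<N$. So (M) holds, and Theorem 1 gives the upper bounds.

**Sharpness.** The function $u=\prod_jx_j(1-e^{-\alpha(1-x_j)/\varepsilon})$ satisfies (H). For $x_1\in I_N$ and the other coordinates near $\frac12$, we have $|\partial_1^{k+1}u|\ge c\varepsilon^{-k-1}$. Taking a divided difference of order $k+1$ in $I_N$ shows that

$$\|u-v\|_\infty\ge c(h_N/\varepsilon)^{k+1}\qquad\text{for every }v\in V.$$

On the nonuniform Shishkin mesh $h_N/\varepsilon\simeq N^{-1}\ln N$, and on the other two meshes $h_N/\varepsilon\simeq N^{-1}$. So no element of $V$ achieves a better rate. ∎
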